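# Singular controller versus stopper: values and saddle points without a verification hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernandez-Hernandez, Simon and Zervos solved two zero-sum games between a singular controller and a stopper in dimension one, provided that a suitable piecewise regular candidate is given. We remove this hypothesis. In every dimension, for possibly degenerate diffusions and arbitrary nonnegative continuous payoffs, both games have values. These are determined by the minimal nonnegative viscosity solution of a single equation. If the discount rate is bounded, an optimal control exists. In dimension one it can be chosen adapted to the Brownian motion. A growth condition gives an optimal stopping rule and uniqueness for the equation. We also show that the game in which the stopper moves first can lack a saddle point under the hypotheses of the original theorem, and we prove a corrected statement.

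## 1. Introduction

### The games

Throughout, $b:\mathbb R^d\to\mathbb R^d$ and $\sigma:\mathbb R^d\to\mathbb R^{d\times d'}$ are Lipschitz. The functions $g,h,r$ are continuous, with $g,h\ge0$ and $r\ge\delta>0$. These are the standing assumptions of [1], without the restrictions made there that $d=1$ and that $\sigma$ is nondegenerate. Put
$$A\phi=\tfrac12\operatorname{tr}(\sigma\sigma^\top D^2\phi)+b\cdot D\phi,\qquad L=A-r.$$

A *basis* is a filtered probability space satisfying the usual conditions, with an $(\mathcal F_t)$-Brownian motion $W$. A *control* is an adapted càdlàg process $\xi$ of finite variation with $\xi_{0-}=0$. Its total variation, including the jump at $0$, is $K$. The state, discount and cost are
$$X_t=x+\int_0^tb(X_s)ds+\int_0^t\sigma(X_s)dW_s+\xi_t,\qquad \Lambda_t=\int_0^tr(X_s)ds,$$
$$C_t=\int_0^te^{-\Lambda_s}h(X_s)ds+\int_{[0,t]}e^{-\Lambda_s}dK_s .$$
We set $X_{0-}=x$, $C_{0-}=0$ and $C_{\infty-}=C_\infty$. Terms with the factor $e^{-\Lambda_\infty}$ are zero. The controller minimizes, and the stopper maximizes, one of
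$$J^w_x(\xi,\tau)=\mathbb E\big[C_\tau+e^{-\Lambda_\tau}g(X_\tau)\big],\qquad J^v_x(\xi,\tau)=\mathbb E\big[C_{\tau-}+e^{-\Lambda_\tau}g(X_{\tau-})\big].$$
These are the criteria of [1], written with right-continuous paths. The controller moves first in $J^w$, and the stopper moves first in $J^v$.

As in [1], the stopper may react to the state. A *rule* is a path functional $\mathsf t$ such that $\mathsf t(X)$ is a stopping time for every control. A game has a *value* if
$$\inf_\xi\sup_\tau J_x(\xi,\tau)=\sup_{\mathsf t}\inf_\xi J_x(\xi,\mathsf t(X)),$$
where $\tau$ ranges over all stopping times. The inequality $\ge$ always holds. A control or rule is *optimal* if it attains its side of this equality. An optimal control and an optimal rule form a saddle point.

### Previous results

The main theorem of [1] is a verification theorem for $d=1$. It assumes a candidate $u$ that is $C^1$ off a finite set, whose control and stopping regions are finite unions of intervals, and which is bounded on $\{u>g\}$. It identifies the values as $u$ and $\max(u,g)$. Candidates are constructed for two examples. A Lévy analogue is in [2].

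The general existence results obtained since then concern a finite horizon.

- Bovo, De Angelis and Issoglio [3] obtain a value and an optimal rule for nondegenerate diffusions and smooth data. The value is the maximal Sobolev solution of a pair of variational inequalities, one of which is the parabolic form of (E) below. They leave uniqueness and the existence of an optimal control open.
- Bovo, De Angelis and Palczewski obtain a value and an optimal rule for constrained control directions [4] and for degenerate diffusions [5]. In [5] there is no characterization by an equation.
- Bovo and De Angelis [6] construct a saddle point for $d=1$, with convex drift, convex monotone $h$, constant or linear $\sigma$, and $g$ independent of the state. See also [7].

All of [3–7] require that $|Dg|$ not exceed the unit cost of control. This excludes the quadratic example of [1], and also the cases in [1] where the values have kinks. For games with regular controls see [8, 9].

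### New results

Consider the equation
$$\min\big\{\max\{Lu+h,\;g-u\},\;1-|Du|\big\}=0\quad\text{in }\mathbb R^d. \tag{E}$$
Solutions are continuous viscosity solutions [10]. Explicitly:

- $u$ is a *subsolution* if it is 1-Lipschitz and $(L\phi+h)(x)\ge0$ whenever $\phi\in C^2$ touches $u$ from above at a point $x\in\{u>g\}$.
- $u$ is a *supersolution* if $g(x)\le u(x)$ and $(L\phi+h)(x)\le0$ whenever $\phi\in C^2$ touches $u$ from below at $x$ and $|D\phi(x)|<1$.

**Theorem 1 (values).** Equation (E) has a nonnegative solution $w$ that lies below every nonnegative supersolution. On every basis, the games $J^w$ and $J^v$ have the values $w$ and $v=\max(w,g)$.

**Theorem 2 (optimal control).** Let $r$ be bounded and $x\in\mathbb R^d$.

(a) On some basis there is a control that is optimal in both games.

(b) If $d=1$, such a control exists on every basis and is adapted to $W$.

Let $V_p(x)=(1+|x|^2)^{p/2}$. Call $p\in(0,1]$ *admissible* if
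$$LV_p\le-\kappa V_p+c(1+h)\quad\text{for some }\kappa,c>0.$$
Every small $p$ is admissible, because $|AV_p|\le cpV_p$ with $c$ independent of $p$. The exponent $1$ is admissible if $b$ and $\sigma$ grow sublinearly, or if $\delta$ is large enough, or if $\liminf_{|x|\to\infty}h(x)/|x|>0$. Put $O=\{w>g\}$.

**Theorem 3 (optimal stopping and uniqueness).** Let $p$ be admissible.

(a) If $g\le cV_p$ on $O$, the rule $\tau^*=\inf\{t\ge0:X_t\notin O\}$ is optimal for $J^w$.

(b) If in addition
$$w(y)<|y-z|+g(z)\quad\text{for all }y\in O,\ z\notin O, \tag{N}$$
then there is an optimal rule for $J^v$.

(c) If $u\ge0$ solves (E) and $u\le cV_p$ on $\{u>g\}$, then $u=w$.

Solutions are 1-Lipschitz, so the growth conditions hold automatically when $p=1$. This gives the following.

**Corollary.** If $1$ is admissible, $w$ is the only nonnegative solution of (E). Suppose $r$ is bounded, and either $1$ is admissible or $g$ is bounded. Then $J^w$ has a saddle point, on every basis if $d=1$ and on a suitable basis if $d\ge2$.

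Section 8 shows that the candidates of [1] are covered by Theorem 3(c), that admissibility cannot be weakened to $\kappa=0$, and that (N) cannot be omitted. We treat only the stationary game of [1], so the finite-horizon theorems above are not formally special cases. We do not claim a Brownian-adapted optimal control for $d\ge2$.

The proofs adapt several known ideas: regularization of subsolutions [11, 12], monotone schemes [13], compactness of singular controls [14, 15], the Yamada–Watanabe coupling [16], and taking minima of one-dimensional solutions [17, 18].

### Notation

The constant $c$ may change from line to line. For a given control put
$$Z^u_t=C_t+e^{-\Lambda_t}u(X_t),\qquad \rho_k=k\wedge\inf\{t:|X_t|+K_t\ge k\}.$$
Then $Z^u_{0-}=u(x)$ and $\rho_k\uparrow\infty$. By convention $Z^u_{\infty-}=Z^u_\infty=C_\infty$. If $u$ is 1-Lipschitz, **all jumps of $Z^u$ are nonnegative**. For $\phi\in C^2$ with $|D\phi|\le1$, Itô's formula gives
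$$Z^\phi_t=\phi(x)+\int_0^te^{-\Lambda_s}(L\phi+h)(X_s)ds+\int_0^te^{-\Lambda_s}(D\phi^\top\sigma)(X_s)dW_s+I_t, \tag{1}$$
where $I$ is nondecreasing and $I_{0-}=0$.

## 2. Subsolutions

**Lemma 1.** Let $u$ be a subsolution, $Q\subset\{u>g\}$ compact and $\eta>0$. There is a smooth $\phi$ with $|D\phi|\le1$ and $|\phi-u|\le\eta$ on $\mathbb R^d$, and $L\phi+h\ge-\eta$ on $Q$.

*Proof.* Let $f=ru-h$ and $u^\varepsilon(x)=\max_y\{u(y)-|x-y|^2/(2\varepsilon)\}$. This function is 1-Lipschitz, satisfies $0\le u^\varepsilon-u\le\varepsilon/2$, and has $D^2u^\varepsilon\ge-I/\varepsilon$ in distributions.

Fix $z\in Q$. At almost every $x$ with $|x-z|\le\varepsilon$, the function $u^\varepsilon$ has a second-order expansion, with gradient $q$ and Hessian $M\ge-I/\varepsilon$. The maximizer is then $y=x+\varepsilon q$. Thus $|y-z|\le2\varepsilon$, and $u(y)>g(y)$ for small $\varepsilon$. From
$$u(y+k)\le u^\varepsilon(x+l)+|y+k-x-l|^2/(2\varepsilon)$$
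we get
$$u(y+k)\le u(y)+q\cdot k+\tfrac12\big(Ml\cdot l+2|k-l|^2/\varepsilon\big)+o(|l|^2).$$
Since $M+2I/\varepsilon>0$, the bracket has a minimizer $l$ that is linear in $k$. Its minimum is a quadratic form $N(k)$. The subsolution property gives
$$\tfrac12\sum_jN(\sigma_j(y))+b(y)\cdot q\ge f(y),$$
where $\sigma_j$ are the columns of $\sigma$. Bound $N(\sigma_j(y))$ by choosing $l=\sigma_j(z)$. The Lipschitz conditions yield
$$\tfrac12\operatorname{tr}(\sigma\sigma^\top(z)M)+b(z)\cdot q\ge\min_{|y'-z|\le2\varepsilon}f(y')-c\varepsilon .$$
Let $\phi$ be a mollification of $u^\varepsilon$ at scale $\varepsilon$. The singular part of $D^2u^\varepsilon$ is nonnegative, so averaging over $x$ gives the same lower bound for $A\phi(z)$. Now take $\varepsilon$ small. ∎

**Lemma 2.** If $u\ge0$ is a bounded subsolution and $U\ge0$ is a supersolution, then $u\le U$.

*Proof.* Let $V=c+\frac12\log(1+|x|^2)$, with $c\ge1$ so large that $LV\le-1$. Note that $|DV|\le\frac12$. Fix $\lambda\in(0,1)$. Apply Lemma 1 with $Q=\{u\ge g+\lambda V/2\}$ and $\eta=\lambda/2$, and put $\psi=(1-\lambda)\phi-\lambda V$. Then $|D\psi|<1$, and $\psi-U\to-\infty$ at infinity.

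Suppose $\psi-U$ has a positive maximum $m$ at $x$. At this point the supersolution property gives $g\le U<\psi\le u-\lambda V/2$, so $x\in Q$. It also gives
$$0\ge L(\psi-m)+h\ge(1-\lambda)(L\phi+h)+\lambda\ge\lambda/2,$$
a contradiction. Hence $\psi\le U$. Let $\lambda\to0$. ∎

In the next lemma the left limits of $X$ may touch $\{u\le g\}$.

**Lemma 3.** Let $u\ge0$ be a subsolution. Let $\alpha\le\beta$ be stopping times with $u(X_t)>g(X_t)$ for $\alpha\le t<\beta$. Suppose that $\beta\le\rho_k$ for some $k$, or that $u$ is bounded. Then
$$\mathbb E\big[e^{-\Lambda_\alpha}u(X_\alpha);\alpha<\beta\big]\le\mathbb E\big[Z^u_{\beta-}-C_\alpha;\alpha<\beta\big]. \tag{2}$$
In particular, if $\alpha=0$ then $u(x)\le\mathbb EZ^u_{\beta-}$.

*Proof.* Suppose $\beta\le\rho_k$. Let $\hat Z_t$ equal $Z^u_t$ for $t<\beta$ and $Z^u_{\beta-}$ for $t\ge\beta$. This process is bounded and has nonnegative jumps. Let $\mathcal S$ be the set of stopping times $\gamma\in[\alpha,\beta]$ with $\mathbb E\hat Z_\gamma\ge\mathbb E\hat Z_\alpha$. We must show that $\beta\in\mathcal S$.

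The set $\mathcal S$ contains $\alpha$. It is closed under increasing limits, because the jumps are nonnegative. Starting from $\gamma_0=\alpha$, choose $\gamma_{n+1}\ge\gamma_n$ in $\mathcal S$ with expectation within $2^{-n}$ of the supremum over such choices. The limit $\gamma$ is a maximal element of $\mathcal S$.

Suppose $\mathbb P(\gamma<\beta)>0$. There is a bounded open set $G$ with $\overline G\subset\{u>g\}$ and $\mathbb P(\gamma<\beta,X_\gamma\in G)>0$. Let $\gamma'=\beta\wedge\inf\{t\ge\gamma:X_t\notin G\}$. Apply (1) to the function given by Lemma 1 for $\overline G$, and let $\eta\to0$. This gives $\mathbb E\hat Z_{\gamma'}\ge\mathbb E\hat Z_\gamma$. By right-continuity $\mathbb P(\gamma'>\gamma)>0$, contradicting maximality.

For bounded $u$, apply this case to $\alpha\wedge\rho_k$ and $\beta\wedge\rho_k$, and use monotone and bounded convergence. The last assertion follows from $Z^u_0\ge u(x)$. ∎

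## 3. Construction of $w$

Fix $n$, and put $g_n=g\wedge n$ and $h_n=h\wedge n$. Let $Y$ be the uncontrolled diffusion started at $y$. For $\varepsilon\in(0,1]$ define
$$\theta=\varepsilon\wedge\inf\{t:|Y_t-y|\ge\varepsilon\},\qquad Pf(y)=\mathbb E\Big[\int_0^\theta e^{-\Lambda_t}h_n(Y_t)dt+e^{-\Lambda_\theta}f(Y_\theta)\Big],$$
with $\Lambda$ computed along $Y$. Dynkin's formula gives, for $\phi\in C^2$,
$$P\phi(y)-\phi(y)=\mathbb E\int_0^\theta e^{-\Lambda_t}(L\phi+h_n)(Y_t)dt. \tag{3}$$
For $y$ in a compact set we also have, with $c$ independent of $\varepsilon$,
$$\mathbb E|Y_\theta-y|^2\le c\,\mathbb E\theta,\qquad \mathbb E\theta\ge\varepsilon^2/(c+1). \tag{4}$$
The first bound is Dynkin's formula again. The second follows from it, since $|Y_\theta-y|^2+\theta\ge\varepsilon^2$.

Define
$$\mathcal Tf(x)=\inf_y\big\{|x-y|+\max(g_n(y),Pf(y))\big\}.$$
With $B=\max(n,n/\delta)$, this monotone operator preserves the class of 1-Lipschitz functions with values in $[0,B]$. The iterates $\mathcal T^l0$ therefore increase, locally uniformly, to a function $u_{n,\varepsilon}$ in this class. The infimum may be restricted to $|y-x|\le B$, so $u_{n,\varepsilon}$ is a fixed point of $\mathcal T$. Along a sequence $\varepsilon\to0$, it converges locally uniformly to a function $w_n$.

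**Lemma 4.** The function $w_n$ solves (E) with data $g_n,h_n$.

*Proof.* Write $u_\varepsilon=u_{n,\varepsilon}$. Taking $y=x$ in $\mathcal T$ shows that $u_\varepsilon\le F_\varepsilon:=\max(g_n,Pu_\varepsilon)$. Let $\phi$ touch $w_n$ at $x$; we may assume the contact is strict. There are $x_\varepsilon\to x$ and $c_\varepsilon\to0$ such that $\phi+c_\varepsilon$ touches $u_\varepsilon$ at $x_\varepsilon$ from the same side, on a fixed neighbourhood of $x$.

Suppose the contact is from above, $w_n(x)>g_n(x)$ and $(L\phi+h_n)(x)<0$. Then (3) gives $F_\varepsilon(x_\varepsilon)<u_\varepsilon(x_\varepsilon)$ for small $\varepsilon$, a contradiction.

Suppose the contact is from below and $|D\phi(x)|<1$. There are $a,s>0$ such that, for small $\varepsilon$ and all $y$,
$$|x_\varepsilon-y|+u_\varepsilon(y)\ge u_\varepsilon(x_\varepsilon)+a\min(|y-x_\varepsilon|,s).$$
Near $x_\varepsilon$ this follows from the test function. It extends to all $y$ because the left side is nondecreasing along rays from $x_\varepsilon$. Hence a minimizing sequence $y_l$ for $\mathcal Tu_\varepsilon(x_\varepsilon)$ satisfies $y_l\to x_\varepsilon$ and $F_\varepsilon(y_l)\to u_\varepsilon(x_\varepsilon)$.

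It follows that $g_n(x_\varepsilon)\le u_\varepsilon(x_\varepsilon)$, and so $g_n(x)\le w_n(x)$. If $(L\phi+h_n)(x)>0$, then (3) and (4) give $\liminf_lPu_\varepsilon(y_l)>u_\varepsilon(x_\varepsilon)$ for small $\varepsilon$, a contradiction. ∎

Each $w_n$ is a bounded subsolution for the data $(g_{n+1},h_{n+1})$ and for the data $(g,h)$. By Lemma 2, $w_n\le w_{n+1}\le U$ for every supersolution $U\ge0$ of (E). One such supersolution is $U=c+|x|^2$ with $c$ large, since only the ball $|x|<\frac12$ needs checking.

Thus $w_n$ increases locally uniformly to a 1-Lipschitz function $w$. By stability of viscosity solutions, $w$ solves (E). This proves the first assertion of Theorem 1. From now on $Z=Z^w$.

## 4. The values of the games

### Lower bounds

Let $\tau=\inf\{t:w_n(X_t)\le g(X_t)\}$. By Lemma 3, for every control,
$$w_n(x)\le\mathbb EZ^{w_n}_{\tau-}\le\mathbb EZ^{w_n}_\tau\le J^w_x(\xi,\tau).$$
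So the lower value of $J^w$ is at least $w(x)$. For $J^v$, use the rule
$$\tau'=(\tau+1)\wedge\inf\{t>\tau:e^{-\Lambda_t}g(X_t)\le e^{-\Lambda_\tau}g(X_\tau)-1/n\}.$$
On $\{\tau<\infty\}$ we have $\tau'>\tau$, so $J^v_x(\xi,\tau')\ge J^w_x(\xi,\tau)-1/n$. Stopping at $0$ gives $g(x)$. So the lower value of $J^v$ is at least $v(x)$.

### An almost optimal control

Fix $\eta\in(0,1]$. For $j\ge1$ let $B_j$ be the closed ball about $0$ of radius $j+3+\max_{|z|\le j}w(z)$. Choose $n_j$, and then $\varepsilon_j\le\eta$, so that $u_j:=u_{n_j,\varepsilon_j}$ satisfies the following on $B_j$:

- $g,h\le n_j$ and $|u_j-w|\le\eta2^{-j}$;
- $|g(y)-g(z)|\le\eta$ whenever $|y-z|\le\varepsilon_j$;
- $\varepsilon_j(2+\max h+\max r\cdot\max w)\le\eta$.

Write $P_j$ for the corresponding operator $P$.

Set $t_0=0$. At time $t_i$, let $x_i=X_{t_i-}$ and $j=j_i=1+\lfloor\max_{l\le i}|x_l|\rfloor$. Jump to a point $y_i$ with
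$$|x_i-y_i|+\max\{g_{n_j}(y_i),P_ju_j(y_i)\}\le u_j(x_i)+\eta2^{-i}. \tag{5}$$
Both sides are Lipschitz in $x_i$, so $y_i$ can be taken to be a countably valued Borel function of $(i,j_i,x_i)$. Then exert no control until time $\varepsilon_j$ has elapsed or the state has moved a distance $\varepsilon_j$. Call this moment $t_{i+1}=t_i+\theta_i$. This defines a control on $[0,t_\infty)$, where $t_\infty=\lim t_i$.

By (5), $|x_i-y_i|\le w(x_i)+2$, so step $i$ takes place in $B_{j_i}$. Since $u_j$ is 1-Lipschitz, (5) also gives $g(y_i)\le u_j(y_i)+\eta$. Therefore
$$g(X_t)\le w(X_t)+4\eta\qquad(t<t_\infty). \tag{6}$$

Let $\mathcal G_i=\mathcal F_{t_i}$ and define
$$S_i=C_{t_i-}+e^{-\Lambda_{t_i}}u_{j_i}(x_i)+2\eta2^{-i}+4\eta2^{-j_i},$$
$$\Gamma_i=\int_{t_i}^{t_{i+1}}e^{-\Lambda_t}h(X_t)dt+e^{-\Lambda_{t_{i+1}}}u_{j_i}(x_{i+1})-e^{-\Lambda_{t_i}}u_{j_i}(y_i).$$
The strong Markov property gives $\mathbb E[\Gamma_i|\mathcal G_i]=e^{-\Lambda_{t_i}}(P_{j_i}u_{j_i}-u_{j_i})(y_i)$. If $j_{i+1}>j_i$, replacing $u_{j_i}(x_{i+1})$ by $u_{j_{i+1}}(x_{i+1})$ costs at most $2\eta2^{-j_i}$. The decrease of the last term of $S$ pays for this. Hence (5) gives
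$$S_{i+1}-S_i\le\mu_i:=\Gamma_i-\mathbb E[\Gamma_i|\mathcal G_i]. \tag{7}$$
So $S$ is a nonnegative supermartingale, and $S_0\le w(x)+5\eta$.

Let $\nu(t)=\min\{i:t_i>t\}$. We have $|Z_{t_i-}-S_i|\le5\eta$, and $Z$ oscillates by at most $\eta$ on $[t_i,t_{i+1})$. Thus
$$|Z_t-S_{\nu(t)}|\le6\eta\qquad(t<t_\infty). \tag{8}$$
For a stopping time $\tau$, the index $\nu(\tau)$ is a $(\mathcal G_i)$-stopping time, because $\{\nu(\tau)\le i\}=\{\tau<t_i\}$.

### Explosion

Choose $c>0$ with $AV_1\le cV_1$, and put $H_t=e^{-ct-\Lambda_t}V_1(X_t)$. The state is bounded up to each $t_i$. For stopping times $\gamma\le t_i$, Itô's formula gives
$$\mathbb E\Big[H_\gamma+\int_0^\gamma H\,d\Lambda\Big]\le V_1(x)+\mathbb EC_{t_i}\le V_1(x)+S_0.$$
Taking for $\gamma$ the passage times of $H$, and then $\gamma=t_i$, shows that $\sup_{t<t_\infty}H_t$ and $\int_0^{t_\infty}H\,d\Lambda$ are a.s. finite.

On the event that $X$ is bounded, so is $(j_i)$. There (4) and the conditional Borel–Cantelli lemma give $t_\infty=\infty$. Hence, a.s. on $\{t_\infty<\infty\}$, the state is unbounded. Since $H$ is bounded, this forces $\Lambda_{t_\infty}=\infty$. Finiteness of the integral then gives $\liminf_{t\uparrow t_\infty}H_t=0$. In particular, **$t_\infty=\infty$ a.s. if $r$ is bounded**.

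### Upper bounds

Consider the control that starts at $0$ and returns the state to $0$ whenever $|X|=1$. Its cycles are independent, identically distributed and of positive length, so its expected total cost is finite. Let $c_0$ be this cost plus $\max_{|z|\le1}g(z)$.

For the control constructed above, put
$$\pi=\inf\{t<t_\infty:e^{-\Lambda_t}(|X_t|+c_0)\le\eta\}.$$
We have shown that $\pi<t_\infty$ on $\{t_\infty<\infty\}$. Let $\tilde\xi$ follow the constructed control before $\pi$, move the state to $0$ at $\pi$, and follow the returning control afterwards. This is a control on $[0,\infty)$.

Let $\tau$ be any stopping time. By (8) and optional sampling, the unmodified process satisfies
$$\mathbb E[Z_{\tau\wedge\pi}|\mathcal F_0]\le w(x)+11\eta.$$
If the game ends before the switch, or there is no switch, (6) bounds the payoff in $J^w$ by $Z_{\tau\wedge\pi}+4\eta$. Otherwise its conditional mean given $\mathcal F_\pi$ is at most
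$$C_\pi+e^{-\Lambda_\pi}(|X_\pi|+c_0)\le Z_\pi+\eta.$$
The same bounds hold for $J^v$ on $\{\tau>0\}$, because (6) passes to left limits and $Z_{\tau-}\le Z_\tau$. On $\{\tau=0\}$ that payoff is $g(x)$. Hence
$$J^w_x(\tilde\xi,\tau)\le w(x)+15\eta,\qquad J^v_x(\tilde\xi,\tau)\le v(x)+15\eta .$$
This proves Theorem 1. ∎

## 5. Existence of an optimal control

In Sections 5 and 6, $r$ is bounded. Call a control *$\eta$-good* if a.s. $g(X_t)\le w(X_t)+\eta$ for all $t\ge0$, and
$$\mathbb EZ_0\le w(x)+\eta,\qquad \mathbb E[Z_t|\mathcal F_s]\le Z_s+\eta\quad(s\le t).$$
Call it *good* if this holds with $\eta=0$.

For a good control, $Z$ is a nonnegative supermartingale with $Z_0=w(x)$. The payoff in $J^w$ is at most $Z_\tau$, and so is the payoff in $J^v$ on $\{\tau>0\}$. Hence **a good control is optimal in both games**.

By (6)–(8), the unmodified control of Section 4 is $12\eta$-good. The next lemma therefore proves Theorem 2(a).

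**Lemma 5.** Let $\xi^n$ be $\eta_n$-good controls, with $\eta_n\to0$. After passing to a subsequence and to copies on one probability space, there are a good control $\xi$ for a basis on that space and a nondecreasing càdlàg process $I\ge0$ with the following properties.

1. Almost surely, $W^n\to W$ locally uniformly, and $\sup_n\sup_{t\le T}|X^n_t|<\infty$ for all $T$.
2. For all but countably many $t>0$, called *regular* times, $X^n_t\to X_t$ and $Z^n_t\to\bar Z_t:=Z_t+I_t$ a.s.

*Proof. Tightness.* We have $\mathbb EK^n_T\le e^{T\sup r}(w(x)+2\eta_n)$. So the nondecreasing processes $K^n$ and $K^n+\xi^{n,i}$, $1\le i\le d$, are tight as Radon measures on $[0,\infty)$ with the vague topology.

Put $Y^n=X^n-\xi^n$. Until $K^n$ exceeds $N$, the coefficients of $Y^n$ are bounded by $c(1+N+|Y^n|)$. The Burkholder–Davis–Gundy and Gronwall inequalities give $\mathbb E|Y^n_t-Y^n_s|^4\le c_{N,T}|t-s|^2$ on $[0,T]$ for the stopped processes. Since $\mathbb P(K^n_T>N)\le c_T/N$, the $Y^n$ are tight in the space of continuous paths.

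By Skorokhod's representation theorem we may assume that, a.s., $(W^n,Y^n)\to(W,Y)$ locally uniformly, and $(\xi^n_t,K^n_t)\to(\xi_t,\bar K_t)$ at each continuity point $t>0$ of $\bar K$. Here $\xi$ and $\bar K$ are càdlàg and $|d\xi|\le d\bar K$. Put
$$X=Y+\xi,\qquad I_t=\int_{[0,t]}e^{-\Lambda}d(\bar K-K),$$
where $K$ is the total variation of $\xi$. Call $t>0$ regular if $\Delta\bar K_t=0$ a.s. The paths $X^n$ are locally uniformly bounded and converge almost everywhere. Dominated convergence gives properties 1 and 2.

*The dynamics.* Use the usual augmentation of the filtration generated by $(W,Y,\xi,\bar K)$. Let $s<t$ be regular. Let $\Phi\ge0$ be a bounded continuous function of these processes at finitely many regular times in $(0,s]$, and let $\Phi^n$ be its counterpart for the $n$-th system.

Put $M^n=Y^n-x-\int b(X^n)ds$. Each entry of
$$W^n,\quad M^n,\quad W^nW^{n\top}-t\,\mathrm{Id},\quad M^nW^{n\top}-\int\sigma(X^n)ds,\quad M^nM^{n\top}-\int\sigma\sigma^\top(X^n)ds$$
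is a continuous local martingale and converges locally uniformly. Stop it when its modulus reaches $a$. For all but countably many $a$ the stopped processes converge a.s., so their martingale identities, tested against $\Phi^n$, pass to the limit. The limits are therefore local martingales. Thus $W$ is a Brownian motion, and $Y-x-\int b(X)ds-\int\sigma(X)dW$ is a continuous local martingale with zero quadratic variation. So $X$ is the state process of $\xi$.

*Goodness.* Jensen's inequality gives, for each $N$,
$$\mathbb E[(Z^n_t\wedge N)\Phi^n]\le\mathbb E[((Z^n_s\wedge N)+\eta_n)\Phi^n].$$
Let $n\to\infty$ and then $N\to\infty$. Fatou's lemma gives $\mathbb E\bar Z_t\le w(x)$. By right-continuity, $\bar Z$ is a supermartingale with $\mathbb E\bar Z_0\le w(x)$. The same then holds for $Z=\bar Z-I$. Finally, $g(X_t)\le w(X_t)$ holds at regular times, and so at all times. ∎

## 6. A strong optimal control in dimension one

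Call a jump from $y$ to $z$ *free* if $w(y)=|y-z|+w(z)$. A control has only free jumps exactly when $Z$ is continuous and $Z_0=w(x)$.

**Lemma 6.** On some basis there is a good control with only free jumps.

*Proof.* Consider the unmodified control of Section 4, and fix an integer $N\ge|x|+1$. On $\{j_i\le N\}$ we have $|\Gamma_i|\le|x_{i+1}-y_i|+c\theta_i$, where $c$ depends on $N$ but not on $\eta$. By (4), on this event
$$|\mu_i|\le c_N\eta,\qquad \mathbb E[\mu_i^2|\mathcal G_i]\le c_N\mathbb E[\theta_i|\mathcal G_i].$$
Fix $\lambda>0$ and put $z_i=(\lambda\mu_i-3c_N\lambda^2\theta_i)1_{\{j_i\le N\}}$. For small $\eta$ we have $|z_i|\le1$. Using $e^z\le1+z+z^2$ and $\theta_i\le\eta$, we get $\mathbb E[e^{z_i}|\mathcal G_i]\le1$ for small $\eta$. Optional sampling between $\nu(s)$ and $\nu(t)$, together with (7) and (8), gives
$$\mathbb P\Big(Z_t-Z_s>a,\ \sup_{[0,t]}|X|\le N-1\Big)\le\exp\{-\lambda(a-12\eta)+3c_N\lambda^2(t-s+\eta)\}.$$

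Apply Lemma 5 to these controls as $\eta\to0$. Let $\Omega_N=\{\sup_n\sup_{[0,T]}|X^n|\le N-1\}$. For regular $s<t\le T$ and all $\lambda,a>0$, Fatou's lemma gives
$$\mathbb P(\bar Z_t-\bar Z_s>a,\ \Omega_N)\le\exp\{-\lambda a+3c_N\lambda^2(t-s)\}.$$
Partition an interval with regular endpoints into $O(1/\ell)$ intervals of length at most $\ell$, again with regular endpoints. Take $\lambda=\ell^{-1/2}$, sum the bounds, and let $\ell\to0$. This shows that a.s. on $\Omega_N$, the process $\bar Z$ has no jump larger than $a$ in that interval.

Since $\mathbb P(\Omega_N)\to1$, the process $\bar Z$ has no positive jumps on $(0,\infty)$. As $0\le\Delta Z\le\Delta\bar Z$, the process $Z$ is continuous. ∎

Now let $d=1$.

**Lemma 7.** Let $X^1,X^2$ be the states of good controls with only free jumps, on the same basis. Then $X=X^1\wedge X^2$ is also the state of such a control.

*Proof.* For a semimartingale $U$ with locally summable jumps, let $U^\circ$ be $U$ minus the sum of its jumps. Take a convex $\phi\in C^2$ with $\phi=0$ on $(-\infty,0]$ and $\phi'=1$ on $[1,\infty)$. Apply Itô's formula to $\phi_n(U)$, where $\phi_n(y)=\phi(ny)/n$, and let $n\to\infty$. This gives Tanaka's formula
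$$d(U^+)^\circ=1_{\{U_->0\}}dU^\circ+d\ell(U),$$
with $\ell(U)$ nondecreasing. We use two consequences.

(i) If $U\ge0$, then $\int1_{\{U_-=0\}}dU^\circ$ is nondecreasing.

(ii) If $d\langle U^\circ\rangle\le cU^2dt$, then $\ell(U)=0$, because $y^2\phi_n''(y)\le c/n$.

The functions $F(y)=y+w(y)$ and $G(y)=y-w(y)$ are nondecreasing. Each $w(X^i)=e^{\Lambda^i}(Z^i-C^i)$ is a semimartingale. Hence so is $w(X)=F(X^1)\wedge F(X^2)-X$. All these processes have locally summable jumps.

Let $R=X^1-X^2$ and $\chi=1_{\{R_-\le0\}}$. Since $\sigma$ is Lipschitz, (ii) gives $\chi\,d(R^+)^\circ=0$. Let $f$ be the identity or $w$, and put $U=f(X)-f(X^1)$. The processes $R^+\pm U$ are nonnegative, and their left limits vanish where $\chi=1$. By (i), both $\pm\int\chi\,dU^\circ$ are nondecreasing, so they vanish. Repeating the argument with the indices exchanged, we obtain
$$df(X)^\circ=\chi\,df(X^1)^\circ+(1-\chi)\,df(X^2)^\circ. \tag{9}$$
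For the identity, (9) shows that $X$ is the state of a control with $dK^\circ=\chi\,dK^{1\circ}+(1-\chi)\,dK^{2\circ}$.

A jump from $y$ to $z$ is free exactly when $F(z)\le F(y)$ and $G(z)\ge G(y)$. Since $F$ and $G$ are nondecreasing, these inequalities pass to minima. So $X$ has only free jumps, and $Z$ is continuous with $Z_0=w(x)$. Now (9) for $f=w$ gives
$$e^\Lambda dZ=dw(X)^\circ+dK^\circ+(h-rw)(X)dt=\chi e^{\Lambda^1}dZ^1+(1-\chi)e^{\Lambda^2}dZ^2 .$$
Thus $Z$ is a nonnegative local supermartingale, hence a supermartingale. Clearly $g(X)\le w(X)$. ∎

**Proof of Theorem 2(b).** Take $(W,X,\xi)$ from Lemma 6. The increments of $W$ after $t$ are independent of $\mathcal F_t$. So the conditional law of $(X,\xi)|_{[0,t]}$ given $W$ is $\mathcal F^W_t$-measurable.

Construct copies $(X^l,\xi^l)$, $l\ge1$, that are conditionally independent given one Brownian motion $W$. Let $\mathcal H^l$ be the filtration of $(W,X^l,\xi^l)$, and let $\mathcal H$ be the joint filtration. If $\Phi$ is a bounded functional of the other copies up to time $t$, then $\mathbb E[\Phi|\mathcal H^l_\infty]$ is $\mathcal F^W_t$-measurable. It follows that
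$$\mathbb E[U|\mathcal H_t]=\mathbb E[U|\mathcal H^l_t]$$
for every integrable $\mathcal H^l_\infty$-measurable $U$. Hence, in the usual augmentation of $\mathcal H$, the process $W$ is a Brownian motion and each copy is good.

By Lemma 7, $\hat X^n=\min_{l\le n}X^l$ is the state of a good control. For each $t$, the variables $\hat X^n_t$ decrease a.s. to the left endpoint $a_t(W)\in[-\infty,\infty)$ of the conditional law of $X_t$ given $W$. This endpoint is $\mathcal F^W_t$-measurable.

Apply Lemma 5 to $(\hat X^n)$. We obtain a good control with Brownian motion $W^*$ and state $X^*$. At regular times $(W^*,X^*_t)$ has the law of $(W,a_t(W))$, so $X^*_t=a_t(W^*)$ a.s. By right-continuity, $X^*$ and its control are adapted to the augmented filtration of $W^*$.

The same functional of the Brownian path defines a control on any basis. It is good there, because a supermartingale of the Brownian filtration remains one in any filtration for which $W$ is a Brownian motion. ∎

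## 7. Optimal stopping and uniqueness

Let $p$ be admissible, and now put $H_t=e^{-\Lambda_t}V_p(X_t)$. A supremum over the empty set is zero.

**Lemma 8.** If $\tau$ is a stopping time with $\mathbb EC_{\tau-}<\infty$, then $\mathbb E\sup_{\rho_k\le t<\tau}H_t\to0$ as $k\to\infty$.

*Proof.* Apply (1) to $-V_p$. Admissibility gives
$$H_t+\kappa\int_0^tH_sds+I_t=V_p(x)+c\int_0^te^{-\Lambda_s}ds+(1+c)C_t+M_t. \tag{10}$$
Here $I\ge0$ is nondecreasing, and $M$ is a continuous local martingale with $d\langle M\rangle\le cH^2dt$. Taking expectations at $(\tau\wedge\rho_k)-$ shows that $\mathbb E\int_0^\tau H\,dt<\infty$.

The variable $H^*_k=\sup_{t<\tau\wedge\rho_k}H_t$ is bounded. By (10) and the Burkholder–Davis–Gundy inequality,
$$\mathbb EH_k^*\le c+c\,\mathbb E\Big(H_k^*\int_0^\tau H\,dt\Big)^{1/2}\le c+\tfrac12\mathbb EH_k^*+c'\,\mathbb E\int_0^\tau H\,dt .$$
Hence $\sup_{t<\tau}H_t$ is integrable.

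On $\{\tau=\infty\}$ we have $\langle M\rangle_\infty<\infty$, so the right side of (10) converges. Then $H$ converges, and its limit is $0$ because $\int_0^\infty H\,dt<\infty$. On $\{\tau<\infty\}$ the interval $[\rho_k,\tau)$ is eventually empty. Dominated convergence completes the proof. ∎

**Proof of Theorem 3.** Let $u$ be $w$ in case (a), and the given solution in case (c). Put $\tau=\inf\{t:u(X_t)\le g(X_t)\}$. We claim that, for every control,
$$u(x)\le\mathbb EZ^u_{\tau-}. \tag{11}$$
We may assume that the right side is finite. Lemma 3 with $\alpha=0$ and $\beta=\tau\wedge\rho_k$ gives
$$u(x)\le\mathbb EZ^u_{\tau-}+e_k,\qquad e_k=\mathbb E\big[e^{-\Lambda_{\rho_k}}u(X_{\rho_k});\rho_k<\tau\big].$$
In case (c), Lemma 8 gives $e_k\to0$ at once.

In case (a), apply (2) to the bounded subsolution $w_n$, with
$$\alpha=\tau\wedge\rho_k,\qquad \beta=\tau\wedge\inf\{t\ge\rho_k:w_n(X_t)\le g(X_t)\}.$$
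On $\{\beta=\tau\}$ we have $Z^{w_n}_{\beta-}\le Z_{\tau-}$. On $\{\beta<\tau\}$ we have $X_\beta\in O$, so $w_n(X_\beta)\le g(X_\beta)\le cV_p(X_\beta)$. There $Z^{w_n}_{\beta-}\le Z^{w_n}_\beta\le C_{\tau-}+cH_\beta$. The bound on $w_n(X_\beta)$ also covers the event $\{\alpha=\beta<\tau\}$. Letting $n\to\infty$, we get
$$e_k\le\mathbb E\big[Z_{\tau-}-C_{\rho_k};\rho_k<\tau\big]+c\,\mathbb E\sup_{\rho_k\le t<\tau}H_t .$$
The first term tends to $0$ by dominated convergence, and the second by Lemma 8. This proves (11).

Since $\mathbb EZ^u_{\tau-}\le\mathbb EZ^u_\tau\le J^w_x(\xi,\tau)$, part (a) follows. In case (c) we get $u\le w$, and minimality of $w$ gives $u=w$.

For (b), stop at $0$ if $x\notin O$. This pays $g(x)=v(x)$. If $x\in O$, wait until $\tau=\tau^*$, and stop at $\tau$ if $X_{\tau-}\notin O$. Otherwise (N) gives $g(X_\tau)>w(X_{\tau-})-|\Delta X_\tau|$. In that case stop at
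$$(\tau+1)\wedge\inf\big\{t>\tau:e^{-(\Lambda_t-\Lambda_\tau)}g(X_t)\le w(X_{\tau-})-|\Delta X_\tau|\big\},$$
which is strictly later than $\tau$. In each case, including $\tau=\infty$, the payoff in $J^v$ is at least $Z_{\tau-}$. By (11), this rule guarantees $w(x)=v(x)$. ∎

## 8. Relation to the original theorem, and sharpness

**The candidates of [1] solve (E).** Let $u$ satisfy Definition 1 of [1]. It is 1-Lipschitz. Its kinks are concave and lie in $\{u\le g\}$, so no test function has to be checked there. Elsewhere $u'$ is locally absolutely continuous. On $\{u>g\}$ we have $Lu+h\ge0$ a.e. Near any point where $|u'|<1$, we have $u\ge g$ and $Lu+h\le0$ a.e.

If a test function $\phi$ violated the required inequality, then $(u-\phi)''$ would be positive a.e. near a maximum, or negative a.e. near a minimum, because $\sigma^2>0$ in [1]. This is impossible, so $u$ solves (E). The hypothesis of [1] that $u$ is bounded on $\{u>g\}$ is thus a special case of Theorem 3(c). In particular $u=w$, and Theorem 3(a) applies.

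**Example 1: $\kappa=0$ is not enough.** Take $d=1$, $b(x)=x$, $\sigma=1$, $h=0$ and
$$r(x)=\frac{x^2}{1+x^2}+\frac1{2(1+x^2)^2}\in[\tfrac12,1].$$
Then $LV_1=0$. For $g=0$, both $0$ and $V_1$ solve (E), so uniqueness fails.

Now take $g=V_1-1$. Again $V_1$ solves (E), so $w\le V_1$. Lemma 3 gives $J^w_x(\xi,\rho_k)\ge V_1(x)-\mathbb Ee^{-\Lambda_{\rho_k}}$ for every control, so $w=V_1$. For $\xi=0$, the process $e^{-\Lambda}V_1(X)$ is a nonnegative supermartingale. Hence
$$J^w_x(0,\tau)\le V_1(x)-\mathbb E[e^{-\Lambda_\tau};\tau<\infty],$$
while $J^w_x(0,\infty)=0$. Every stopping time earns strictly less than $w(x)$, so there is no optimal rule.

**Example 2: $J^v$ need not have a saddle point.** Take $d=1$, $b=0$ and $\sigma=r=1$. Let $u(x)=1+x^2/2$ for $|x|\le1$, and $u(x)=|x|+\frac12$ otherwise. Put
$$h(x)=u(x)\min\{1,(x-3)^+\},\qquad g(x)=u(x)-(1-|x-5|)^+ .$$
Then $u\ge g$ and $\{u>g\}=(4,6)$. Also $Lu+h=0$ on $[4,\infty)$, and $Lu+h<0$ a.e. on $(-\infty,4)$. So $u$ satisfies Definition 1 of [1] and is bounded on $\{u>g\}$. Hence $w=v=u$.

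Start at $5$. Let $\xi$ jump to $2$ at time $0$, and jump back to $2$ whenever the state reaches $3$. All jumps are free. On $(-\infty,3]$ we have $g=u$, and $Lu+h\le-\frac12$ a.e. By Itô's formula, the payoff in $J^v$ on $\{\tau>0\}$ is at most
$$u(5)+M_\tau-\tfrac12(1-e^{-\tau}),\qquad M_t=\int_0^te^{-s}u'(X_s)dW_s .$$
The martingale $M$ is bounded in $L^2$. On $\{\tau=0\}$ the payoff is $u(5)-1$. Thus $J^v_5(\xi,\tau)<v(5)$ for every stopping time $\tau$. There is no saddle point, even if the stopper is told the control in advance.

The assertions about $J^v$ in parts (III) and (IV) of Theorem 1 of [1] therefore need correction. After a jump into the stopping region, the hitting time used there pays $g$ at the point before the jump. The formula $v=\max(w,g)$ remains true by Theorem 1, and Theorem 3(b) supplies an optimal rule under (N). Condition (N) holds whenever $w(y)\le w(z)$ for all $y\in O$ and $z\notin O$, which is the case in the examples solved in [1].

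## References

1. D. Hernandez-Hernandez, R. S. Simon, M. Zervos, A zero-sum game between a singular stochastic controller and a discretionary stopper, *Ann. Appl. Probab.* 25 (2015), 46–80.
2. D. Hernández-Hernández, K. Yamazaki, Games of singular control and stopping driven by spectrally one-sided Lévy processes, *Stochastic Process. Appl.* 125 (2015).
3. A. Bovo, T. De Angelis, E. Issoglio, Variational inequalities on unbounded domains for zero-sum singular-controller vs. stopper games, arXiv:2203.06247.
4. A. Bovo, T. De Angelis, J. Palczewski, Zero-sum stopper vs. singular-controller games with constrained control directions, arXiv:2306.05113.
5. A. Bovo, T. De Angelis, J. Palczewski, Stopper vs. singular-controller games with degenerate diffusions, arXiv:2312.00613.
6. A. Bovo, T. De Angelis, On the saddle point of a zero-sum stopper vs. singular-controller game, arXiv:2401.17719.
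7. A. Bovo, A. Milazzo, Global regularity of the value function in a stopper vs. singular-controller game, arXiv:2506.19129.
8. E. Bayraktar, Y.-J. Huang, On the multidimensional controller-and-stopper games, *SIAM J. Control Optim.* 51 (2013).
9. M. Perninge, Feedback stopping rules in path-dependent controller-stopper games, arXiv:2607.22882.
10. M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, *Bull. Amer. Math. Soc.* 27 (1992).
11. H. Ishii, On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions, *Funkcial. Ekvac.* 38 (1995).
12. N. V. Krylov, On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients, *Probab. Theory Related Fields* 117 (2000).
13. G. Barles, P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, *Asymptotic Anal.* 4 (1991).
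14. U. G. Haussmann, W. Suo, Singular optimal stochastic controls I: Existence, *SIAM J. Control Optim.* 33 (1995).
15. A. Budhiraja, K. Ross, Existence of optimal controls for singular control problems with state constraints, *Ann. Appl. Probab.* 16 (2006).
16. T. Yamada, S. Watanabe, On the uniqueness of solutions of stochastic differential equations, *J. Math. Kyoto Univ.* 11 (1971).
17. J.-F. Le Gall, Applications du temps local aux équations différentielles stochastiques unidimensionnelles, *Séminaire de Probabilités XVII* (1983).
18. J. Dianetti, G. Ferrari, M. Fischer, M. Nendel, A unifying framework for submodular mean field games, arXiv:2201.07850.
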